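\documentclass[10pt, letterpaper]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\res}{\operatorname{res}}

\begin{document}

\title{Small Fractional Parts of Powers over\\ Large Finite Fields of Fixed Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A problem of Hardy and Littlewood asks whether, for every $\alpha$, some $k$-th power $N^k$ with $0<|N|\le H$ satisfies $\|\alpha N^k\|\ll H^{-1+\varepsilon}$. Over $\F_q[T]$, Spencer and Wooley obtained the exponent $1/k$. We obtain the exponent $1-(k-1)/p$, where $p$ is the characteristic, once $q$ is exponentially large in the degree of $N$. This gives the conjectured exponent $1-\varepsilon$ in the large finite field limit, in any fixed characteristic $p\ge 2(k-1)/\varepsilon$ and in arbitrarily large degree. We do not settle the case of fixed $q$.

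The variety of solutions may have components of excess dimension, and in characteristic $p$ its singularities move in families. We show that these families are small. We then find a rational point by comparing traces of Frobenius on cohomology of weight zero.
\end{abstract}

\tableofcontents
\vspace{1em}

\section{Introduction}\label{sec:intro}

Fix a prime $p$, a power $q$ of $p$, and an integer $k\ge 2$. A Laurent series $\beta\in\F_q((1/T))$ is the sum of a polynomial $[\beta]$ and a series $\{\beta\}$ of negative degree. Put $|\beta|:=q^{\deg\beta}$ and $\|\beta\|:=|\{\beta\}|$, so that $\|\beta\|$ is the distance from $\beta$ to $\F_q[T]$. Our subject is the quantity
\begin{equation}\label{eq:mu}
\mu_k(\alpha,n):=\min\big\{\,\|\alpha N^k\| \;:\; 0\ne N\in\F_q[T],\ \deg N\le n\,\big\},
\end{equation}
which we wish to bound in terms of $H:=q^n$, uniformly in $\alpha\in\F_q((1/T))$.

The corresponding question for real $\alpha$ goes back to Hardy and Littlewood \cite{HL}, and the conjectured bound is $H^{-1+\varepsilon}$ for every $k$. For squares, Heilbronn \cite{Heilbronn} proved $H^{-1/2+\varepsilon}$ and Zaharescu \cite{Zaharescu} proved $H^{-4/7+\varepsilon}$. Over $\F_q[T]$, Spencer and Wooley \cite{SW} proved $\mu_k(\alpha,n)<H^{-1/k}$. Their bound comes from the theorem of Chevalley and Warning, which can make about $n/k$ coefficients of $\{\alpha N^k\}$ vanish. We show that almost $n$ coefficients can be made to vanish.

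\begin{theorem}\label{thm:main}
Let $n\ge1$ and $q>(k+3)^{22kn}$. Then for every $\alpha\in\F_q((1/T))$,
\[
\mu_k(\alpha,n)\le q^{\,1-n+\lceil (k-1)n/p\rceil}<q^2\,H^{-1+(k-1)/p}.
\]
\end{theorem}

There is no Diophantine hypothesis on $\alpha$, and $n$ may be arbitrarily large compared with $p$. The exponent $1-(k-1)/p$ exceeds $1/k$ whenever $p>k$. Since $q^2=H^{2/n}$, we obtain the conjecture in the large finite field limit.

\begin{corollary}\label{cor:main}
Let $\varepsilon>0$ and fix a prime $p\ge 2(k-1)/\varepsilon$. If $n\ge4/\varepsilon$ and $q>(k+3)^{22kn}$ is a power of $p$, then $\mu_k(\alpha,n)<H^{-1+\varepsilon}$ for every $\alpha\in\F_q((1/T))$.
\end{corollary}

The exponent $1$ cannot be increased (Proposition \ref{prop:sharp}).

The solutions of $\|\alpha N^k\|<q^{-m}$ are the rational points of a variety $X\subseteq\PP^n$ defined by $m$ forms of degree $k$. If $X$ were a complete intersection with a small singular locus, the estimate of Hooley and Katz \cite{Hooley} would give a point. But $X$ need not have the expected dimension $n-m$. It contains a large linear space for each unusually good approximation $M/N^k$ to $\alpha$ over $\overline{\F}_q$, and such an approximation need not be defined over $\F_q$. Once $n$ is large compared with $p$, these approximations can also move in families. We use the following criterion, which puts no restriction on the dimension of the singular locus. Here $\tau(V)$ is the total degree of the zeta function of $V$.

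\begin{theorem}\label{thm:criterion}
Let $X\subseteq\PP^n$ be defined over $\F_q$ by $m\ge1$ forms, and suppose that $D:=n-m\ge2$. Let $Z\subseteq X$ be a closed subvariety over $\F_q$ containing every point of $X$ where the Jacobian matrix has rank less than $m$. Assume that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $H^a(Z_{\overline{\F}_q},\Q_\ell)$ has no Frobenius eigenvalue of weight zero for $a\ge D-1$;
\item $q>B^2$, where $B:=\tau(X)+\tau(Z)$.
\end{enumerate}
Then either $Z(\F_q)\neq\emptyset$ or $\#X(\F_q)\ge q^D-Bq^{D-1/2}$. In both cases $X(\F_q)\ne\emptyset$.
\end{theorem}

The proof is modeled on the Borsuk--Ulam theorem in the form given by Dold \cite{Dold}, which plays high connectivity against a free group action in low dimension. For us the connectivity comes from the weak Lefschetz theorem, and the action is that of Frobenius on components. In the application, $Z$ is fibered in projective spaces over varieties of dimension at most $\lceil (k-1)n/p\rceil$, and these fibers do not affect the cohomology of weight zero.

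Theorem \ref{thm:main} falls short of the conjecture over a fixed field, since $q$ has to grow with $n$. The condition on $q$ is used only to secure (ii), and we have not been able to remove it.

For the problem over the integers we refer to Baker's book \cite{Baker}. Over $\F_q[T]$, Yamagishi \cite{Yamagishi} treats general intersective polynomials using the Weyl-type estimates of L\^e, Liu and Wooley \cite{LLW}. Fractions with denominator $N^k$ also arise in the large sieve with power moduli; see \cite{BBCL}. The estimate of Hooley and Katz was refined by Ghorpade and Lachaud \cite{GL}, and Sawin \cite{Sawin} adapted it to short intervals. Sawin bounds a singular locus by comparing the order of vanishing of a logarithmic derivative with the number of its poles, with a loss of order $n/p$. Our Proposition \ref{prop:dimension} rests on a comparison of the same kind.

\section{The variety of solutions $X$}\label{sec:X}

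Write $\kappa:=\overline{\F}_q$. The notation $[\beta]$ and $\{\beta\}$ extends to $\beta\in\kappa((1/T))$, and $\res\beta$ denotes the coefficient of $T^{-1}$. Let $V_j$ be the space of polynomials over $\kappa$ of degree at most $j$, with $V_{-1}:=0$ and $\deg 0:=-\infty$. For $j\ge0$,
\begin{equation}\label{eq:residue}
\res(W\beta)=0\ \text{ for all } W\in V_j \quad\Longleftrightarrow\quad \deg\{\beta\}\le -j-2.
\end{equation}
Varieties need not be irreducible, and points are $\kappa$-points unless we say otherwise.

Subtracting a polynomial from $\alpha$ does not change \eqref{eq:mu}, so we assume that $\deg\alpha<0$. In Sections \ref{sec:X}--\ref{sec:degree} we also assume that $p\nmid k$, and we fix $1\le m\le n$. Let $X\subseteq\PP(V_n)=\PP^n$ be the common zero locus of
\[
f_j(N):=\res\big(T^{j-1}\alpha N^k\big),\qquad 1\le j\le m.
\]
These are forms of degree $k$ over $\F_q$ in the coefficients of $N$. By \eqref{eq:residue},
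\begin{equation}\label{eq:X}
N\in X\quad\Longleftrightarrow\quad \deg\{\alpha N^k\}\le -m-1.
\end{equation}

Each point $N\in X$ gives an approximation to $\alpha$, which we write in lowest terms as
\[
\frac{[\alpha N^k]}{N^k}=\frac{P_N}{Q_N},\qquad Q_N \text{ monic}.
\]
It does not change when $N$ is scaled.

\begin{lemma}\label{lem:reduce}
Let $N\in X$, and let $Q\in\kappa[T]$ be nonzero with $[\alpha Q]/Q=P_N/Q_N$. Then $Q=GQ_N$ for a polynomial $G$, and
\[
P_N=[\alpha Q_N],\qquad \{\alpha Q\}=G\,\{\alpha Q_N\}.
\]
This applies in particular to $Q=N^k$.
\end{lemma}

\begin{proof}
As $P_N/Q_N$ is in lowest terms, $Q=GQ_N$ and $[\alpha Q]=GP_N$ for a nonzero polynomial $G$. Hence $\{\alpha Q\}=G(\alpha Q_N-P_N)$. It follows that $\alpha Q_N-P_N$ has negative degree, so it equals $\{\alpha Q_N\}$.
\end{proof}

At a singular point of $X$, the approximation is better than \eqref{eq:X} requires.

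\begin{lemma}\label{lem:singular}
If the Jacobian matrix of $f_1,\dots,f_m$ has rank less than $m$ at $N\in X$, then
\[
\deg\{\alpha Q_N\}\le -n-2.
\]
\end{lemma}

\begin{proof}
The derivative of $f_j$ at $N$ in the direction $W\in V_n$ is $k\res(T^{j-1}\alpha N^{k-1}W)$. Since $p\nmid k$, a linear relation among these derivatives is a nonzero $h\in V_{m-1}$ such that $\res(\alpha hN^{k-1}W)=0$ for all $W\in V_n$. By \eqref{eq:residue},
\[
\deg\{\alpha hN^{k-1}\}\le -n-2.
\]
Expanding $\alpha hN^k$ in two ways gives
\[
h\,[\alpha N^k]-N\,[\alpha hN^{k-1}]=N\,\{\alpha hN^{k-1}\}-h\,\{\alpha N^k\}.
\]
The left side is a polynomial, and both terms on the right have degree at most $-2$. So both sides vanish. Thus $Q:=hN^{k-1}$ satisfies $[\alpha Q]/Q=P_N/Q_N$, and Lemma \ref{lem:reduce} gives $\deg\{\alpha Q_N\}\le\deg\{\alpha Q\}\le-n-2$.
\end{proof}

\section{Exceptional denominators}\label{sec:Y}

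\begin{definition}\label{def:exceptional}
A monic polynomial $Q\in\kappa[T]$ is \emph{exceptional} if
\begin{enumerate}[label=(\alph*)]
\item $\deg Q\le kn$, and $Q$ has at most $n$ distinct roots;
\item $Q$ is coprime to $[\alpha Q]$;
\item $\deg\{\alpha Q\}\le-n-2$.
\end{enumerate}
For $0\le d\le kn$, let $Y_d$ be the set of exceptional polynomials of degree $d$.
\end{definition}

Conditions (a) and (c) are closed and (b) is open. Thus $Y_d$ is a locally closed subvariety, defined over $\F_q$, of the space $\A^d\subseteq\PP(V_d)$ of monic polynomials of degree $d$. By Lemma \ref{lem:reduce}, the polynomial $Q_N$ satisfies (a) and (b) for every $N\in X$. From now on, set
\[
y:=\left\lceil\frac{(k-1)n}{p}\right\rceil.
\]

\begin{proposition}\label{prop:dimension}
For every $d$, $\dim Y_d\le y$.
\end{proposition}

\begin{proof}
We treat each pattern of multiplicities separately. Fix positive integers $e_1,\dots,e_r$ with sum $d$, where $r\le n$. Write $e_i=\pi_iu_i$ with $\pi_i$ a power of $p$ and $p\nmid u_i$. For $b\in\A^r$, put
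\[
Q_b:=\prod_{i=1}^r\big(T^{\pi_i}-b_i\big)^{u_i}.
\]
Consider the open subset of $\A^r$ on which the polynomials $T^{\pi_i}-b_i$ are pairwise coprime and $Q_b$ is coprime to $[\alpha Q_b]$. Let $S$ be the closed subscheme of this open set with equations
\begin{equation}\label{eq:S}
\res(T^l\alpha Q_b)=0,\qquad 0\le l\le n.
\end{equation}
Since $(T-a)^{\pi_i}=T^{\pi_i}-a^{\pi_i}$, the images of finitely many such $S$ under $b\mapsto Q_b$ cover $Y_d$. It therefore suffices to prove that $\dim S\le y$.

We claim that there is a set $J\subseteq\{1,\dots,r\}$ with
\begin{equation}\label{eq:J}
|J|\le y\qquad\text{and}\qquad\sum_{i\notin J}\pi_i\le n.
\end{equation}
If at most $y$ indices have $\pi_i>1$, let $J$ consist of all of them. The sum is then at most $r\le n$. Otherwise, let $J$ consist of exactly $y$ such indices. The sum is then at most $d-py\le kn-(k-1)n=n$.

We now show that the projection $S\to\A^J$ is injective on tangent spaces. Its fibers are then finite, which gives $\dim S\le y$. Let $\dot b$ be a tangent vector at $b\in S$ with $\dot b_i=0$ for $i\in J$. Write $Q:=Q_b$, and let $\dot Q$ be the derivative of $Q_b$ in the direction $\dot b$. Then
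\begin{equation}\label{eq:logder}
\frac{\dot Q}{Q}=-\sum_{i\notin J}\frac{u_i\dot b_i}{T^{\pi_i}-b_i}=\frac{C}{R},\qquad\text{where } R:=\prod_{i\notin J}\big(T^{\pi_i}-b_i\big),
\end{equation}
and $C$ is a polynomial with $\deg C<\deg R$. By \eqref{eq:J}, $\deg R\le n$.

The equations \eqref{eq:S} are linear in $Q_b$, so both $\{\alpha Q\}$ and $\{\alpha\dot Q\}$ have degree at most $-n-2$. Multiplying $R\dot Q=CQ$ by $\alpha$, we find
\[
R\,[\alpha\dot Q]-C\,[\alpha Q]=C\,\{\alpha Q\}-R\,\{\alpha\dot Q\}.
\]
The left side is a polynomial and the right side has negative degree, so $R\,[\alpha\dot Q]=C\,[\alpha Q]$. Since $R$ divides $Q$, it is coprime to $[\alpha Q]$. Hence $R$ divides $C$, and $C=0$. The denominators in the sum \eqref{eq:logder} are pairwise coprime and $p\nmid u_i$, so every $\dot b_i$ is zero.
\end{proof}

\section{The exceptional locus $Z$}\label{sec:Z}

Define
\[
Z:=\{N\in X : Q_N \text{ is exceptional}\}.
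\]
By Lemma \ref{lem:singular}, the Jacobian matrix has rank $m$ at every point of $X\setminus Z$. Let $Z_{\le d}$ and $Z_d$ be the subsets of $Z$ where $\deg Q_N\le d$ and $\deg Q_N=d$, respectively. Note that $Z=Z_{\le kn}$.

To relate $Z_d$ to $Y_d$, we introduce the closed subvariety
\[
\Gamma_d:=\big\{(N,Q)\in X\times\PP(V_d)\;:\;\deg\{\alpha Q\}\le-n-2,\quad [\alpha Q]\,N^k=Q\,[\alpha N^k]\big\},
\]
and we put $\Gamma_d^\circ:=\Gamma_d\cap(X\times Y_d)$. Both are defined over $\F_q$.

\begin{lemma}\label{lem:closed}
The set $Z_{\le d}$ is a closed subvariety of $X$ defined over $\F_q$. The first projection $\Gamma_d^\circ\to Z_d$ is proper and bijective on points.
\end{lemma}

\begin{proof}
If $N\in Z_{\le d}$, then $(N,Q_N)\in\Gamma_d$. Conversely, let $(N,Q)\in\Gamma_d$. By Lemma \ref{lem:reduce}, $Q_N$ divides $Q$ and $\deg\{\alpha Q_N\}\le-n-2$, so $N\in Z_{\le d}$. Thus $Z_{\le d}$ is the image of the projective variety $\Gamma_d$, which proves the first statement.

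Let $(N,Q)\in\Gamma_d$ with $Q$ monic. If $N\in Z_d$, then $Q=Q_N$ by comparing degrees, and so $Q\in Y_d$. If $Q\in Y_d$, then $[\alpha Q]/Q$ is in lowest terms, so again $Q=Q_N$, and $N\in Z_d$. Hence $\Gamma_d^\circ$ is the full preimage of $Z_d$ under the proper map $\Gamma_d\to Z_{\le d}$, and it has exactly one point over each point of $Z_d$.
\end{proof}

\begin{lemma}\label{lem:fibers}
The second projection $\rho\colon\Gamma_d^\circ\to Y_d$ is proper, and each reduced fiber is empty or a linear subspace of $\PP^n$.
\end{lemma}

\begin{proof}
The map $\rho$ is a base change of $\Gamma_d\to\PP(V_d)$, so it is proper. Let $Q=\prod_i(T-a_i)^{e_i}\in Y_d$, with the $a_i$ distinct, and put $P:=[\alpha Q]$. A nonzero $N\in V_n$ lies in the fiber over $Q$ exactly when $[\alpha N^k]=PN^k/Q$ and $\deg\{\alpha N^k\}\le-m-1$. Since
\[
\alpha N^k=\frac{PN^k}{Q}+\Big(\alpha-\frac PQ\Big)N^k
\]
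and $P$ is coprime to $Q$, this is equivalent to
\[
Q\mid N^k\qquad\text{and}\qquad k\deg N+\deg\Big(\alpha-\frac PQ\Big)\le-m-1.
\]
The first condition says that $N$ is a multiple of $\prod_i(T-a_i)^{\lceil e_i/k\rceil}$, and the second bounds $\deg N$ from above. Each defines a linear subspace of $V_n$.
\end{proof}

\section{Cohomology of weight zero}\label{sec:weight}

Fix a prime $\ell\ne p$ and an embedding $\overline{\Q}_\ell\hookrightarrow\mathbb C$. For a variety $V$ over $\F_q$, write $H^a_c(V):=H^a_c(V_\kappa,\overline{\Q}_\ell)$, and similarly $H^a(V)$. Let $F$ be the geometric Frobenius. Besides the trace formula \cite{SGA4half} and the standard formalism of \'etale cohomology \cite{SGA4}, we need two theorems of Deligne.

\begin{enumerate}[label=(D\arabic*)]
\item Each eigenvalue of $F$ on $H_c^a(V)$ is an algebraic integer whose conjugates all have absolute value $q^{w/2}$, for an integer $w$ with $0\le w\le a$, called its \emph{weight} \cite[\S3.3]{WeilII}.
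\item Let $\mathcal G$ be a constructible $\ell$-adic sheaf on $V$ whose Frobenius eigenvalues at all closed points are algebraic integers. Then each eigenvalue of $F$ on $H^a_c(V_\kappa,\mathcal G)$ is an algebraic integer divisible by $q^{\max(0,\,a-\dim V)}$ \cite[Th\'eor\`eme 5.2.2]{SGA7}.
\end{enumerate}

Let $H^a_c(V)_0$ be the sum of the generalized eigenspaces of $F$ for the eigenvalues of weight zero. Passing to this subspace preserves $F$-equivariant exact sequences. An eigenvalue of weight zero has norm $\pm1$, so it is not divisible by $q$.

\begin{proposition}\label{prop:weightzero}
For the exceptional locus $Z$, we have $H^a(Z)_0=0$ for all $a>y$.
\end{proposition}

\begin{proof}
By the excision sequences for $Z_{\le d-1}\subseteq Z_{\le d}$, it is enough to show that $H_c^a(Z_d)_0=0$ for $a>y$. By Lemma \ref{lem:closed} and proper base change, $H^a_c(Z_d)\cong H^a_c(\Gamma_d^\circ)$. We compute the latter with the Leray spectral sequence
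\[
H^i_c\big(Y_{d,\kappa},R^j\rho_*\overline{\Q}_\ell\big)\Longrightarrow H^{i+j}_c(\Gamma_d^\circ).
\]
By Lemma \ref{lem:fibers}, $R^j\rho_*\overline{\Q}_\ell$ vanishes for odd $j$. For $j=2c$, every Frobenius eigenvalue of the Tate twist $(R^{2c}\rho_*\overline{\Q}_\ell)(c)$ at a closed point equals $1$. By (D2) and Proposition \ref{prop:dimension}, the eigenvalues of $F$ on the term with indices $(i,2c)$ are divisible by $q^{c+\max(0,\,i-y)}$. If $i+2c>y$, this exponent is positive, and so none of these eigenvalues has weight zero.
\end{proof}

\section{The total degree}\label{sec:degree}

By the trace formula, for any variety $V$ over $\F_q$ there are unique integers $c_\lambda(V)$, almost all zero, such that
\[
\#V(\F_{q^r})=\sum_{\lambda\ne0} c_\lambda(V)\,\lambda^r\qquad\text{for all } r\ge1.
\]
Here $c_\lambda(V)$ is the alternating sum of the multiplicities of $\lambda$ in the groups $H^a_c(V)$. The \emph{total degree} of the zeta function of $V$ is
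\[
\tau(V):=\sum_\lambda|c_\lambda(V)|.
\]
It depends only on the point counts, and it is subadditive when point counts are added or subtracted. Katz \cite[Theorem 12]{Katz} proved that if $V\subseteq\A^s$ is defined by $t$ equations of degree at most $\delta$, then
\begin{equation}\label{eq:katz}
\tau(V)\le\sum_a\dim H^a_c(V)\le 3(\delta+2)^{s+t}.
\end{equation}

\begin{lemma}\label{lem:degree}
$\tau(X)+\tau(Z)\le(k+3)^{11kn}$.
\end{lemma}

\begin{proof}
Represent each point of $\PP^n$ by a monic polynomial $N$. Sorting by $\deg N$ and applying \eqref{eq:katz} gives $\tau(X)\le3(n+1)(k+2)^{2n}$.

For $0\le j\le n$ and $0\le d\le kn$, let $W_{j,d}$ be the affine variety of tuples $(N,Q,S_1,S_2)$, with $N$ monic of degree $j$, $Q$ monic of degree $d$, $S_1\in V_{d-1}$ and $S_2\in V_d$, such that
\[
N\in X,\qquad \deg\{\alpha Q\}\le-n-2,\qquad [\alpha Q]\,N^k=Q\,[\alpha N^k],\qquad S_1[\alpha Q]+S_2Q=1.
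\]
Since $\deg[\alpha Q]<d$, the last equation has exactly one solution $(S_1,S_2)$ if $Q$ is coprime to $[\alpha Q]$, and it has none otherwise. The conditions therefore force $Q=Q_N$, and
\[
\#Z(\F_{q^r})=\sum_{j,d}\#W_{j,d}(\F_{q^r})\qquad\text{for all } r\geq 1.
\]
There are at most $n+3kn+1$ variables. The four conditions amount to at most $n$, $n+1$, $2kn$ and $2kn+1$ equations, each of degree at most $k+1$. Variables and equations together number at most $7kn+3n+3\le10kn$, so $\tau(W_{j,d})\le3(k+3)^{10kn}$ by \eqref{eq:katz}. Hence
\[
\tau(X)+\tau(Z)\le3(n+1)(kn+2)(k+3)^{10kn}.
\]
Finally, $3(n+1)(kn+2)\le\frac32(kn+2)^2\le5^{kn}$, because $kn\ge2$.
\end{proof}

\section{A criterion for rational points}\label{sec:criterion}

In this section $X$, $Z$ and $D=n-m$ are as in Theorem \ref{thm:criterion}. We first recall the weak Lefschetz theorem, in a form that depends only on the number of equations.

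\begin{lemma}\label{lem:lefschetz}
The restriction map $H^a(\PP^n)\to H^a(X)$ is an isomorphism for $a\le D-1$. Consequently, $H^0(X)_0=\overline{\Q}_\ell$ with $F$ acting trivially, and $H^a(X)_0=0$ for $1\le a\le D-1$.
\end{lemma}

\begin{proof}
The variety $\PP^n\setminus X$ is smooth of dimension $n$, and it is a union of $m$ affine open sets. Artin's vanishing theorem \cite[XIV, 3.2]{SGA4} and the Mayer--Vietoris spectral sequence give $H^b(\PP^n\setminus X)=0$ for $b\ge n+m$. By Poincar\'e duality, $H^a_c(\PP^n\setminus X)=0$ for $a\le D$. The lemma now follows from the excision sequence.
\end{proof}

Define
\[
t(Z):=\sum_a(-1)^a\Tr\big(F^{-1}\mid H^a(Z)_0\big)=\sum_{|\lambda|=1}c_\lambda(Z)\,\lambda^{-1}.
\]
We use $F^{-1}$ because it makes the eigenvalues of weight zero the dominant ones.

\begin{lemma}\label{lem:dual}
If $Z(\F_q)=\emptyset$, then $|t(Z)|\le\tau(Z)\,q^{-1/2}$.
\end{lemma}

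\begin{proof}
Let $K_Z$ be the dualizing complex of $Z$. By Verdier duality, $H^{-a}(Z_\kappa,K_Z)$ is dual to $H^a_c(Z)$. Since $Z$ is projective, the trace formula for $K_Z$ reads
\[
\sum_\lambda c_\lambda(Z)\,\lambda^{-1}=\sum_a(-1)^a\Tr\big(F\mid H^{-a}(Z_\kappa,K_Z)\big)=\sum_{z\in Z(\F_q)}\Tr\big(F\mid (K_Z)_{\bar z}\big)=0.
\]
By (D1), every $\lambda$ occurring here has either $|\lambda|=1$ or $|\lambda|\ge q^{1/2}$. The terms of the first kind sum to $t(Z)$. The others contribute at most $\tau(Z)q^{-1/2}$ in absolute value.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Suppose that $Z(\F_q)=\emptyset$. By Lemma \ref{lem:dual} and (ii), $|t(Z)|<1$. Put $U:=X\setminus Z$. By the Jacobian criterion, $U$ is empty or smooth of pure dimension $D$.

Take the weight zero part of the excision sequence for $Z\subseteq X$. Since $D\ge2$, Lemma \ref{lem:lefschetz} gives $H^{D-1}(X)_0=0$, and so we have an exact sequence
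\[
0\to H^0_c(U)_0\to H^0(X)_0\to H^0(Z)_0\to\cdots\to H^{D-2}(X)_0\to H^{D-2}(Z)_0\to H^{D-1}_c(U)_0\to0.
\]
By (i), every nonzero group $H^a(Z)_0$ appears in it. Taking the alternating sum of the traces of $F^{-1}$ and using Lemma \ref{lem:lefschetz} again, we obtain
\begin{equation}\label{eq:key}
\sum_{a=0}^{D-1}(-1)^a\Tr\big(F^{-1}\mid H^a_c(U)_0\big)=1-t(Z)\ne0.
\end{equation}

Each $H^a_c(U)_0$ is a direct sum indexed by the connected components of $U_\kappa$, because a power of $F$ preserves the cohomology of every component. The operator $F^{-1}$ permutes these summands. If Frobenius fixed no component, every trace in \eqref{eq:key} would be zero. Hence the number $\nu$ of components fixed by Frobenius is at least one.

Since $U$ is smooth, $H^{2D}_c(U)$ is a sum of copies of $\overline{\Q}_\ell(-D)$, one for each component, and $F$ has trace $\nu q^D$ on it. By (D1), the eigenvalues in lower degrees have absolute value at most $q^{D-1/2}$. As $\tau(U)\le B$, we conclude that
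\[
\#U(\F_q)\ge\nu q^D-Bq^{D-1/2}\ge q^D-Bq^{D-1/2}.
\]
The right side is positive by (ii).
\end{proof}

\section{Small fractional parts}\label{sec:main}

We return to the varieties $X$ and $Z$ of Sections \ref{sec:X} and \ref{sec:Z}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $m:=n-y-2$. We must find a nonzero $N\in\F_q[T]$ with $\deg N\le n$ and $\|\alpha N^k\|\le q^{-m-1}$. If $m\le0$, take $N=1$. Otherwise, by \eqref{eq:X}, we need a point of $X(\F_q)$.

If $p\le k$, then $y\ge(k-1)n/k$, and so $km<n+1$. In this case the Chevalley--Warning theorem gives a point, as in \cite{SW}.

If $p>k$, then $p\nmid k$, and we apply Theorem \ref{thm:criterion} with $D=y+2$. By Lemmas \ref{lem:singular} and \ref{lem:closed}, $Z$ is a closed subvariety over $\F_q$ containing the points where the Jacobian matrix has rank less than $m$. Hypothesis (i) is Proposition \ref{prop:weightzero}. Hypothesis (ii) follows from Lemma \ref{lem:degree}, since $q>(k+3)^{22kn}$. Thus $X(\F_q)\ne\emptyset$.
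\end{proof}

The usual covering argument shows that no exponent larger than $1$ is possible.

\begin{proposition}\label{prop:sharp}
For all $q$, $k$ and $n$, there is an $\alpha$ with $\mu_k(\alpha,n)\ge q^{-n-1}$.
\end{proposition}

\begin{proof}
Give the compact group of series of negative degree its Haar probability measure. For $N\ne0$, the map $\alpha\mapsto\{\alpha N^k\}$ is a continuous surjective endomorphism, so it preserves the measure. Hence the set where $\|\alpha N^k\|\le q^{-n-2}$ has measure $q^{-n-1}$. There are fewer than $q^{n+1}$ monic $N$ of degree at most $n$, so these sets do not cover the group.
\end{proof}

We finish with two examples, which show that excess components and families of exceptional denominators both occur.

For the first, let $k=2$ and $p\ge5$, let $n$ be large, and take $m=n-y-2$. Write a bar for the conjugation of $\F_{q^2}$ over $\F_q$. Choose $N_1\in\F_{q^2}[T]$ of degree $s:=\lceil3n/4\rceil$ and coprime to $\overline N_1$, and choose $\eta\in\F_{q^2}^\times$ with $\bar\eta=-\eta$. Let $P$ be the polynomial of degree less than $2s$ with $P\overline N_1^{\,2}\equiv\eta\pmod{N_1^2}$. The polynomial $P\overline N_1^{\,2}-\overline PN_1^2-\eta$ is divisible by both $N_1^2$ and $\overline N_1^{\,2}$ and has degree less than $4s$, so it vanishes. Therefore
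\[
\alpha:=\frac12\left(\frac{P}{N_1^2}+\frac{\overline P}{\overline N_1^{\,2}}\right)\in\F_q(T)
\qquad\text{satisfies}\qquad
\deg\Big(\alpha-\frac{P}{N_1^2}\Big)=-4s\le-3n.
\]
By \eqref{eq:X}, every nonzero multiple of $N_1$ in $V_n$ lies in $X$, and so does every nonzero multiple of $\overline N_1$. Thus $X$ contains two disjoint conjugate linear spaces of dimension $\lfloor n/4\rfloor$, neither of which has a rational point. Its expected dimension is only $\lceil n/p\rceil+2$.

For the second, let $p>k$ and $\alpha=\beta^p$, where all partial quotients of $\beta$ have degree one. Let $R_j$ be the monic denominator of the $j$-th convergent of $\beta$, so that $\deg R_j=j$ and $\deg\{\beta R_j\}=-j-1$. If $n+2\le p(j+1)\le kn$, then
\[
(R_{j+1}+cR_j)^p
\]
is exceptional for every $c\in\kappa$. Hence $Y_{p(j+1)}$ has positive dimension.

\end{document}
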